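\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newcommand{\co}{\operatorname{co}}
\newcommand{\R}{\mathbb{R}}

\title{The Bobkov--Madiman--Wang Inequality for Small Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given compact sets $A_1,\ldots,A_n\subset\R^d$ with Minkowski sum $A$, let $A^{(i)}$ be the sum with $A_i$ left out. Bobkov, Madiman and Wang conjectured the strengthening
$$|A|^{1/d}\ge\frac1{n-1}\sum_{i=1}^n|A^{(i)}|^{1/d}$$
of the Brunn--Minkowski inequality, which is known to be false for $d\ge7$. We prove that it holds in every dimension, for arbitrary compact sets, provided each summand is smaller than $A$ by a factor polynomial in $d$. In this range the deficit controls $|\co(A)\setminus A|$ linearly. We find the asymptotically optimal constant, and deduce an asymptotically sharp $L^1$ inequality for the sup-convolution of $n$ distinct functions. The proof rests on mixed subdivisions of $\co(A)$ in which a chosen family of summands is pushed into a shell along the boundary.
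\end{abstract}

\section{Introduction}
Let $A_1,\ldots,A_n\subset\R^d$ be nonempty compact sets. We write $|\cdot|$ for Lebesgue measure and $\co$ for the convex hull, and set
$$A=A_1+\ldots+A_n,\qquad A^{(i)}=\sum_{j\ne i}A_j.$$
Bobkov, Madiman and Wang \cite{BMW} conjectured that
\begin{equation}\label{bmw}
|A|^{1/d}\ge\frac1{n-1}\sum_{i=1}^n|A^{(i)}|^{1/d}.
\end{equation}
For $n=2$ this is the Brunn--Minkowski inequality. For general $n$ it is the analogue for volume of the inequality of Artstein, Ball, Barthe and Naor \cite{ABBN} which makes entropy increase along the central limit theorem.

The geometric counterpart of the central limit theorem is the fact, due to Shapley, Folkman and Starr \cite{Starr} and to Emerson and Greenleaf \cite{EG}, that a sum of many small sets is nearly convex; see the survey \cite{FMMZ}. Inequality \eqref{bmw} holds for convex sets \cite{BMW}, and for $d=1$ and product sets \cite{GMR,FMMZ,BM}. In general it is false. Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ} gave counterexamples with equal summands for $d\ge12$, and Fradelizi, L\'angi and Zvavitch \cite{FLZ} gave counterexamples with distinct summands for $d\ge7$. The closest positive result is also in \cite{FLZ}: \eqref{bmw} holds when all the $A_i$ equal one star-shaped set and $n>(d-1)(d-2)$. See \cite{Lp} for a recent account.

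A second line of work asks for lower bounds on the Brunn--Minkowski deficit which are linear in the volume missing from the convex hull. Such bounds were proved by van Hintum, Spink and Tiba \cite{Homo} for homothetic sets and by Figalli, van Hintum and Tiba \cite{FvHT} in general. For the sup-convolution of a function with itself, van Hintum, Spink and Tiba \cite{SupConv} found the optimal constants in dimension at most three, and their order of magnitude when the number of summands is large.

Our first theorem shows that \eqref{bmw} is true, with linear stability, throughout the setting of the Shapley--Folkman--Starr theorem. The sets may be distinct, disconnected, and of measure zero. As \eqref{bmw} is trivial when $|A|=0$, we assume $|A|>0$, and define
$$\delta=(n-1)-\sum_{i=1}^n\left(\frac{|A^{(i)}|}{|A|}\right)^{1/d},\qquad h=\frac{|\co(A)\setminus A|}{|\co(A)|}.$$
Thus \eqref{bmw} is the statement $\delta\ge0$.

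\begin{defn}
Say that $A_1,\ldots,A_n$ are \emph{$\epsilon$-small} if $A_i-A_i\subset\epsilon(\co(A)-\co(A))$ for all $i$, that is, if in every direction the width of each $A_i$ is at most $\epsilon$ times the width of $A$.
\end{defn}

\begin{thm}\label{main}
There is an absolute constant $C$ such that if $d\ge2$ and the compact sets $A_1,\ldots,A_n\subset\R^d$ are $d^{-C}$-small, then \eqref{bmw} holds. Moreover, if $|A|>0$ then $\delta\ge d^{-C}h$.
\end{thm}

Polynomial smallness is necessary, as the counterexamples of \cite{FMMZ} include $\epsilon$-small families with $\epsilon=O(\frac{\log d}{d})$.

\begin{rmk}
Smallness can be read off from the volumes in \eqref{bmw}. Suppose $|A^{(i)}|\ge(1-\epsilon)|A|$ with $\epsilon\le\frac12$, and let $v\in A_i-A_i$. Then $|(A+jv)\setminus A|\le j\epsilon|A|$, so $jv\in A-A$ for every positive integer $j<1/\epsilon$, and hence $v\in2\epsilon(\co(A)-\co(A))$. Therefore in any counterexample to \eqref{bmw}, deleting a single summand must lose at least a $\frac12d^{-C}$ proportion of the volume.
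\end{rmk}

As $\epsilon$ and $h$ tend to zero, we can identify the best constant.

\begin{thm}\label{sharp}
There is an absolute constant $C$ such that if $d\ge2$, the compact sets $A_1,\ldots,A_n\subset\R^d$ are $\epsilon$-small, $0<h<1$, and $\omega:=\sqrt\epsilon+(\log\frac1h)^{-1/2}\le\frac1{Cd^2}$, then
$$\delta\ge(1-Cd^2\omega)\frac hd.$$
\end{thm}

The constant $\frac1d$ is optimal, as can be seen from hypographs. For bounded upper semicontinuous functions $f_1,\ldots,f_n$ on a convex body $D\subset\R^k$, the sup-convolution $(f_1\ast\ldots\ast f_n)(z)$ is the supremum of $\frac1n\sum f_i(x_i)$ over all $x_i\in D$ with $\frac1n\sum x_i=z$. We write $\co(f)$ for the least concave majorant of $f$.

\begin{thm}\label{supconv}
There is an absolute constant $C$ such that the following holds for $k\ge1$ and $n\ge Ck^4$. If $F=f_1\ast\ldots\ast f_n$ and $F_i$ is the sup-convolution of the $n-1$ functions other than $f_i$, then
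$$\int_DF(x)-\frac1n\sum_{i=1}^nF_i(x)\,dx\ \ge\ \frac1n\left(1-\frac{Ck^2}{\sqrt n}\right)\int_D\co(F)(x)-F(x)\,dx.$$
\end{thm}

This is asymptotically sharp for the extremal example of \cite{SupConv}, in which $D$ is a simplex of volume $1$ and each $f_i$ is the indicator function of its vertices. In barycentric coordinates $F(z)=\frac1n\sum_j\lfloor nz_j\rfloor$, so
$$\int_DF=\frac{k+1}{n^{k+1}}\left(1^k+\ldots+(n-1)^k\right),$$
which is a polynomial in $\frac1n$ beginning $1-\frac{k+1}{2n}$. For fixed $k$, both sides of Theorem \ref{supconv} are therefore $(1+o(1))\frac{k+1}{2n^2}$. Since Theorem \ref{supconv} is a limiting case of Theorem \ref{sharp}, the constant $\frac1d$ cannot be increased either.

Averaging Theorem \ref{main} over subfamilies gives a monotonicity statement for distinct sets.

\begin{cor}\label{chain}
Let $A_1,\ldots,A_n\subset\R^d$ be compact, and let $K$ be a convex body such that each $\co(A_i)$ contains a translate of $K$ and lies in a translate of $LK$. With $C$ as in Theorem \ref{main}, the mean of $|\frac1m\sum_{i\in S}A_i|^{1/d}$ over the $m$-element sets $S\subset\{1,\ldots,n\}$ is nondecreasing in $m$ for $Ld^C\le m\le n$.
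\end{cor}

When the $A_i$ are equal we may take $L=1$, which is the case of Minkowski averages of one set.

Our results do not decide \eqref{bmw} for large summands when $2\le d\le6$, and they do not cover the version of the conjecture in \cite{BMW} for general fractional partitions. The exponent is also surely not optimal: our proof of Theorem \ref{main} needs $\epsilon$ of order $d^{-54}$. We expect the following.

\begin{conj}
There is an absolute constant $c>0$ such that \eqref{bmw} holds for all $\frac cd$-small families of compact sets in $\R^d$.
\end{conj}

In Section 2 we reduce to the case that each $\co(A_i)$ is a polytope, and reduce the bounds on $\delta$ to linear inequalities between volumes. In Section 3 we construct mixed subdivisions with a prescribed core and shell. In Section 4 we show that if the linear inequalities are nearly tight, then $A$ is almost invariant under small translations and so almost fills the core. In Section 5 we prove Theorems \ref{main} and \ref{sharp}, and in Section 6 we deduce Theorem \ref{supconv} and Corollary \ref{chain}. Implied constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, except in Section 6. Standard facts on convex bodies can be found in \cite{Schneider}.

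\section{Reduction to Polytopes}

\begin{prop}
It suffices to prove Theorems \ref{main} and \ref{sharp} when each $A_i$ is a finite union of cubes.
\end{prop}
\begin{proof}
Let $A_{i,m}$ be the union of the closed dyadic cubes of side $2^{-m}$ which meet $A_i$. These sets decrease to $A_i$. By compactness, their sums and the convex hull of their sum decrease to the corresponding sets for the $A_i$, so the values of $\delta$ and $h$ converge. As $\co(A)$ has nonempty interior, the $A_{i,m}$ are $2\epsilon$-small for large $m$. The factor $2$ is absorbed into $C$.
\end{proof}

Until the end of Section 5 we make this assumption, and take the $A_i$ to be $\epsilon$-small with $\epsilon\le\frac1{6d^2}$. Write
$$P_i=\co(A_i),\qquad Q=\co(A)=\sum_iP_i,\qquad Q^{(i)}=\sum_{j\ne i}P_j,\qquad \Delta=Q-Q,$$
and let $\epsilon_i\le\epsilon$ be least such that $P_i-P_i\subset\epsilon_i\Delta$. We normalize Lebesgue measure so that $|Q|=1$. By John's theorem we may fix a Euclidean norm $\|\cdot\|$ whose unit ball $B$ satisfies $B\subset\Delta\subset\sqrt dB$.

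The \emph{holes} are $H=Q\setminus A$ and $H_i=Q^{(i)}\setminus A^{(i)}$, so that $|H|=h$. Set
$$\alpha_i=|A|-|A^{(i)}|,\qquad\beta_i=|H|-|H_i|,\qquad q_i=|Q|-|Q^{(i)}|=\alpha_i+\beta_i.$$
We will use the cancellation law: if $X,Y,Z$ are compact convex sets and $X+Z\subset Y+Z$, then $X\subset Y$.

\begin{prop}\label{normal}
After translating the $A_i$, we have $0\in A_i$ for all $i$ and $\Delta\subset3dQ$. Furthermore $\sum\epsilon_i\le d$ and $q_i\le3d^2\epsilon$.
\end{prop}
\begin{proof}
The centroid $z$ of $Q$ satisfies $-(Q-z)\subset d(Q-z)$, so $\Delta\subset(d+1)(Q-z)$. By the Shapley--Folkman lemma \cite{Starr}, $z=\sum x_i$ with $x_i\in P_i$ and with $x_i\in A_i$ for all but $d$ indices. Hence there are $o_i\in A_i$ whose sum $o$ satisfies $o-z\in d\epsilon\Delta\subset\frac1{2(d+1)}\Delta$. Then $\frac1{2(d+1)}\Delta\subset Q-o$. Translating $o_i$ to the origin gives $\Delta\subset3dQ$.

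Choose $v_i\in P_i-P_i$ of norm $\epsilon_i$ in the norm with unit ball $\Delta$. By Auerbach's lemma there are linear functionals $\ell_1,\ldots,\ell_d$, bounded by $1$ on $\Delta$, such that this norm is at most $\sum_j|\ell_j|$. As $\sum_i\pm v_i\in\Delta$ for all signs, we have $\sum_i|\ell_j(v_i)|\le1$ for each $j$, so $\sum\epsilon_i\le d$.

Finally $P_i\subset3d\epsilon Q$, so $(1-3d\epsilon)Q+P_i\subset Q^{(i)}+P_i$. Thus $(1-3d\epsilon)Q\subset Q^{(i)}$, and $q_i\le3d^2\epsilon$.
\end{proof}

We keep this position from now on. The next proposition removes the $d$'th roots from the problem. The second hypothesis in part (2) always holds, by Proposition \ref{coreshell} below.

\begin{prop}\label{linear}
\begin{enumerate}
\item We have $\delta\ge\frac{\sum\alpha_i}{d|A|}-1$.
\item If $\sum\beta_i\le(d-\kappa)h$ and $\sum\max(\beta_i,0)\le dh$, then $\delta\ge\left(\frac\kappa d-6d^2\epsilon\right)\frac h{1-h}$.
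\end{enumerate}
\end{prop}
\begin{proof}
Let $\Phi(x)=1-(1-x)^{1/d}$. This is convex on $[0,1]$ with $\Phi(0)=0$ and $\Phi'(0)=\frac1d$, and $1+\delta=\sum\Phi(\alpha_i/|A|)$. Part (1) follows from $\Phi(x)\ge x/d$.

For (2), we start from the convex case of \eqref{bmw}. Minkowski's first inequality for mixed volumes gives $|Q^{(i)}|^{1/d}\le V(Q^{(i)},Q,\ldots,Q)$, and the right sides sum to $n-1$ because $\sum Q^{(i)}=(n-1)Q$. Hence
$$\sum q_i\Phi'(q_i)\ge\sum\Phi(q_i)\ge1.$$
Now $\frac{\alpha_i}{|A|}=q_i+\frac{hq_i-\beta_i}{1-h}$, so by convexity
$$1+\delta\ge\sum\Phi(q_i)+\frac1{1-h}\sum\Phi'(q_i)(hq_i-\beta_i)\ge1+\frac{h-\sum\Phi'(q_i)\beta_i}{1-h}.$$
As $q_i\le3d^2\epsilon\le\frac12$, we have $0\le\Phi'(q_i)-\frac1d\le\frac{2q_i}d\le6d\epsilon$. Therefore $\sum\Phi'(q_i)\beta_i\le(1-\frac\kappa d)h+6d^2\epsilon h$, which gives the result.
\end{proof}

\section{Mixed Subdivisions}

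The one-dimensional proofs in \cite{GMR,BM} embed $A^{(i)}$ in $A$ by translating pieces of it by the endpoints of $A_i$, and \cite{FLZ,SupConv} use translations by the vertices of a simplex. For distinct sets in $\R^d$, such translations are supplied by a mixed subdivision. All statements about subsets of $Q$ in this section are up to null sets.

\begin{prop}\label{subdiv}
Let $R\subset\{1,\ldots,n\}$, let $a_i\in A_i$ for $i\in R$, and define the \emph{core}
$$K=\sum_{j\notin R}P_j+\sum_{i\in R}a_i.$$
There are sets $Z_1,\ldots,Z_n\subset Q$ and measure-preserving bijections $\sigma_i:Q^{(i)}\to Q\setminus Z_i$ with $\sigma_i(x)-x\in A_i$, such that
\begin{enumerate}
\item each point lies in at most $d$ of the $Z_i$,
\item $\bigcup_{i\in R}Z_i$ is the \emph{shell} $Q\setminus K$, and
\item $\sigma_i^{-1}(y)=y-a_i$ for $i\in R$ and $y\in K$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V_i\subset A_i$ be a finite set containing the vertices of $P_i$, and also containing $a_i$ if $i\in R$. Given weights $w_i:V_i\to\R$ and $\xi\in\R^d$, let $F_i(\xi)$ be the convex hull of the points $v\in V_i$ maximizing $\langle\xi,v\rangle-w_i(v)$, and let $F_S(\xi)=\sum_{i\in S}F_i(\xi)$. We use two standard facts \cite{HS}.
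\begin{itemize}
\item For each $S$, the $d$-dimensional sets $F_S(\xi)$ tile $\sum_{i\in S}P_i$, and each tile comes from exactly one $\xi$.
\item If the weights avoid a certain finite union of hyperplanes, then $\sum_{i=1}^n\dim F_i(\xi)\le d$ for every $\xi$.
\end{itemize}

Choose such weights, and let $\Xi$ be the finite set of $\xi$ for which $F_{R^c}(\xi)$ is $d$-dimensional. Now lower all the values $w_i(a_i)$, $i\in R$, by a common large amount. This does not change $\Xi$, and we can arrange that the hyperplanes are still avoided and that $F_i(\xi)=\{a_i\}$ for all $i\in R$ and $\xi\in\Xi$.

Let $Z_i$ be the union of the tiles of $Q$ for which $F_i(\xi)$ is not a point. The dimension bound gives (1). It also shows that $\xi$ gives a tile of $Q^{(i)}$ exactly when it gives a tile of $Q$ and $F_i(\xi)$ is a point. We let $\sigma_i$ translate this tile of $Q^{(i)}$ by that point. In the same way, a tile of $Q$ has $F_i(\xi)$ a point for all $i\in R$ exactly when $\xi\in\Xi$. These are the tiles $F_{R^c}(\xi)+\sum_{i\in R}a_i$, whose union is $K$. This gives (2) and (3).
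\end{proof}

For $a\in A_i$, define the \emph{defect set}
$$E_i(a)=A\setminus(A^{(i)}+a),$$
which has measure $\alpha_i$. The bound $\sum\beta_i\le dh$ falls just short of what Proposition \ref{linear} requires. The next proposition improves it in two ways: by the defects in the interior of $Q$, and by the holes near its boundary.

\begin{prop}\label{coreshell}
We have $\sum\max(\beta_i,0)\le dh$. Moreover, if $0<p\le\frac12$ and $\epsilon\le\frac p{48d}$, then for all choices of $a_i\in A_i$,
\begin{align}
\sum_i\left|E_i(a_i)\cap(1-\tfrac p4)Q\right|&\le\frac{25d^2}p\Big(dh-\sum_i\beta_i\Big),\label{core}\\
(1-p)\sum_i\beta_i&\le\Big(d-1+\frac{12d\epsilon}p\Big)h+\left|H\cap(1-\tfrac p2)Q\right|,\label{shell}\\
\left|A\setminus(1-\tfrac p2)Q\right|&\le2p\sum_i\alpha_i.\label{mass}
\end{align}
\end{prop}
\begin{proof}
Take any subdivision from Proposition \ref{subdiv}. Since $\sigma_i(A^{(i)})\subset A\setminus Z_i$ and $|Z_i|=q_i$, we have
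\begin{equation}\label{slack}
\alpha_i=|A\cap Z_i|+s_i,\qquad\beta_i=|H\cap Z_i|-s_i,\qquad\text{where }s_i=\big|(A\setminus Z_i)\setminus\sigma_i(A^{(i)})\big|.
\end{equation}
Property (1) now gives $\sum\max(\beta_i,0)\le dh$. For $i\in R$, properties (2) and (3) give $s_i\ge|E_i(a_i)\cap K|$, so
\begin{equation}\label{onegroup}
\sum_{i\in R}|E_i(a_i)\cap K|\le dh-\sum_{i=1}^n\beta_i.
\end{equation}

To prove \eqref{core}, partition the indices greedily into groups $R$ with $\sum_{i\in R}\epsilon_i\le\frac p{12d}$. All but the last group have sum at least $\frac p{24d}$, so by Proposition \ref{normal} there are at most $25d^2/p$ groups. For each group, $\sum_{i\in R}(P_i-a_i)\subset\frac p{12d}\Delta\subset\frac p4Q$. Hence
$$(1-\tfrac p4)Q+\sum_{i\in R}(P_i-a_i)\subset Q=K+\sum_{i\in R}(P_i-a_i),$$
and so $(1-\frac p4)Q\subset K$. Summing \eqref{onegroup} over the groups gives \eqref{core}.

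For the other two inequalities, take all $a_i=0$. By \eqref{slack} and properties (1) and (2),
\begin{equation}\label{twoineq}
\sum_{i\notin R}\beta_i\le(d-1)h+|H\cap K|,\qquad|A\setminus K|\le\sum_{i\in R}\alpha_i.
\end{equation}
Choose $R$ at random, including each index independently with probability $p$.

\begin{clm}
If $x\notin(1-\frac p2)Q$, then $\mathbb P(x\in K)\le12d\epsilon/p$.
\end{clm}
\begin{proof}
Take a linear functional $u$ with $\max_Qu=1$ and $u(x)>1-\frac p2$. The numbers $b_i=\max_{P_i}u$ lie in $[0,3d\epsilon]$ and sum to $1$. If $x\in K$, then $\sum_{i\in R}b_i<\frac p2$. This sum has mean $p$ and variance at most $3d\epsilon p$, so the claim follows from Chebyshev's inequality.
\end{proof}

Taking expectations in \eqref{twoineq}, and using $12d\epsilon/p\le\frac14$ for the second inequality, gives \eqref{shell} and \eqref{mass}.
\end{proof}

\section{Almost invariant sets}

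In this section we fix
$$p=\frac1{100d},\qquad K_0=(1-\tfrac p4)Q,\qquad K_1=(1-\tfrac p2)Q,$$
and assume $\epsilon\le c_0d^{-12}$ for a sufficiently small absolute constant $c_0$.

The bound \eqref{core} is of no use when $A$ is a tiny part of $Q$. We first prove a substitute whose error is relative to $|A|$. The argument is a discrete version of the divergence theorem proof of the anisotropic isoperimetric inequality.

\begin{prop}\label{smooth}
For all choices of $a_i\in A_i$,
$$\sum_i|E_i(a_i)\cap K_0|\le O(d^2)\Big(\sum_i\alpha_i-d|A|+7d^3\epsilon^{1/6}|A|\Big).$$
\end{prop}
\begin{proof}
Let $\eta=\epsilon^{1/3}$ and $s=\epsilon^{1/6}$. Let $\psi$ be the probability density proportional to $e^{-U(x/\eta)}$, where $U(x)=\sqrt{1+\|x\|^2}$. Since $\|\nabla U\|\le1$ and $0\le D^2U\le I$, for $\|v\|\le\eta$ we have
\begin{equation}\label{kernel}
\psi(x+v)\ge\tfrac13\psi(x),\qquad\psi(x+v)\le\psi(x)+\langle\nabla\psi(x),v\rangle+2\eta^{-2}\|v\|^2\psi(x).
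\end{equation}
Let $W$ be a random vector with density $\psi$. Integration by parts and the bound $\langle x,\nabla U(x)\rangle\ge\|x\|-1$ give $\mathbb E\|W\|\le(d+1)\eta$. As $B\subset3dQ$, Markov's inequality gives
\begin{equation}\label{tail}
\mathbb P(W\notin sQ)\le3d(d+1)\eta/s\le5d^2\epsilon^{1/6}\le\tfrac12.
\end{equation}

In this proof $\star$ denotes ordinary convolution. Put $f=1_A\star\psi$, $f_i=1_{A^{(i)}}\star\psi$ and $\Lambda=\sum(f-f_i)$, so that $\int\Lambda=\sum\alpha_i$. Every $a\in A_i$ has $\|a\|\le\sqrt d\epsilon_i\le\eta$, and
$$f(x+a)-f_i(x)=(1_{E_i(a)}\star\psi)(x+a).$$
By \eqref{kernel}, it follows that
$$f-f_i\ge-\langle\nabla f,a\rangle-2d\eta^{-2}\epsilon_i^2f+\tfrac13\,1_{E_i(a)}\star\psi.$$
Let $y=\sum a_i$, $G=\sum1_{E_i(a_i)}\star\psi$ and $\tau=2d^2\epsilon^{1/3}$. Summing over $i$ and using $\sum\epsilon_i^2\le d\epsilon$, we get
\begin{equation}\label{pointwise}
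\Lambda\ge-\langle\nabla f,y\rangle-\tau f+\tfrac13G,\qquad\Lambda\ge-\langle\nabla f,z\rangle-\tau f\quad\text{for all }z\in Q.
\end{equation}
Here the second inequality holds for each $z\in A$ by dropping the last term, and so for $z\in Q$ by linearity.

Let $X(x)$ be the point of $Q$ nearest to $(1-s)x$. This is a bounded monotone Lipschitz vector field. Its divergence is nonnegative almost everywhere, and equals $d(1-s)$ on $(1+s)Q$.

Let $L=(1-\frac p8)Q$ and $\lambda=\frac p{8(3d+1)}$. For $x\in L$ we have $X(x)\in L$, and $-y\in3dQ$, so $X(x)-\lambda y\in(1-\lambda)Q$. In other words $X(x)=\lambda y+(1-\lambda)z$ for some $z\in Q$. Taking this convex combination of the inequalities \eqref{pointwise} on $L$, and using only the second one off $L$, gives
$$\Lambda\ge-\langle\nabla f,X\rangle-\tau f+\tfrac\lambda3\,1_LG.$$

We now integrate. By \eqref{tail},
$$-\int\langle\nabla f,X\rangle=\int f\operatorname{div}X\ge d(1-s)(1-5d^2\epsilon^{1/6})|A|.$$
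As $K_0+sQ\subset L$, \eqref{tail} also gives $\int_LG\ge\frac12\sum|E_i(a_i)\cap K_0|$. Therefore
$$\sum_i\alpha_i\ge(d-7d^3\epsilon^{1/6})|A|+\frac\lambda6\sum_i|E_i(a_i)\cap K_0|,$$
and $1/\lambda=O(d^2)$.
\end{proof}

The next proposition is where we use that $A$ is the sum of the $A_i$. Small defects make $A$ almost invariant under its own differences, and we then use a continuity argument of the kind familiar from sumset inequalities in connected groups.

\begin{prop}\label{rigid}
Suppose that $\sum\alpha_i\le2d|A|$, and that $\sum_i|E_i(a_i)\cap K_0|\le\gamma$ for all choices of $a_i\in A_i$. Then
$$\min\big(|A|,|H\cap K_1|\big)\le O(d^4)\gamma.$$
\end{prop}
\begin{proof}
By \eqref{mass} we have $|A\cap K_1|\ge0.9|A|$. We may assume $2\gamma<|A\cap K_1|$, as otherwise we are done. Let $g=1_A$ and $r=\frac p{24d}$, so that $K_1+2r\Delta\subset K_0$. Define
$$N(t)=\int_{K_1}|g(x+t)-g(x)|\,dx.$$

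\begin{clm}\label{telescope}
If $t\in(A-A)\cap r\Delta$, then $N(t)\le2\gamma$.
\end{clm}
\begin{proof}
Write $t=\sum v_i$ with $v_i=a_i'-a_i$ and $a_i,a_i'\in A_i$. If $x\in A\setminus E_i(a_i)$ then $x+v_i\in A^{(i)}+a_i'\subset A$, and the same holds with the roles of $x$ and $x+v_i$ exchanged. Hence
\begin{equation}\label{step}
|g(x+v_i)-g(x)|\le1_{E_i(a_i)}(x)+1_{E_i(a_i')}(x+v_i).
\end{equation}
The Steinitz lemma \cite{GS} states that vectors in the unit ball of a $d$-dimensional normed space which sum to zero can be ordered so that all partial sums have norm at most $d$. Applying it to the vectors $v_i-t/n\in2\epsilon\Delta$, we can order the $v_i$ so that their partial sums $t_j$ lie in $(r+2d\epsilon)\Delta\subset2r\Delta$. Then $K_1+t_j\subset K_0$ for every $j$. Summing \eqref{step} along the path $x,x+t_1,\ldots,x+t_n$ and integrating over $x\in K_1$ gives
$$N(t)\le\sum_i|E_i(a_i)\cap K_0|+\sum_i|E_i(a_i')\cap K_0|\le2\gamma.\qedhere$$
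\end{proof}

If $N(t)<|A\cap K_1|$, then some $x\in A\cap K_1$ has $x+t\in A$, so $t\in A-A$. By Claim \ref{telescope}, $N$ therefore takes no value strictly between $2\gamma$ and $|A\cap K_1|$ on $r\Delta$. But $N$ is continuous and $N(0)=0$. Hence $N\le2\gamma$ on all of $r\Delta$.

Let $\phi$ be the probability density proportional to $\max(r-\|t\|,0)$. It is supported in $r\Delta$, and has $\int\nabla\phi=0$ and $\int\|\nabla\phi\|=(d+1)/r$. Its convolution $f$ with $g$ therefore satisfies
$$\int_{K_1}|f-g|\le2\gamma,\qquad\int_{K_1}\|\nabla f\|\le\frac{2\gamma(d+1)}r.$$
The $L^1$ Poincar\'e inequality for convex domains \cite{AD} states that
$$\int_{K_1}|f-m|\le\tfrac12\operatorname{diam}(K_1)\int_{K_1}\|\nabla f\|,$$
where $m$ is the mean of $f$ on $K_1$. As $\operatorname{diam}(K_1)\le\sqrt d$ and $1/r=O(d^2)$, we conclude that
$$\min\big(|A\cap K_1|,|H\cap K_1|\big)\le\int_{K_1}|g-m|\le O(d^4)\gamma.\qedhere$$
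\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c>0$ be a sufficiently small absolute constant and suppose $\epsilon\le(cd^{-9})^6$. We show that $\delta\ge\Omega(d^{-8})h$, which suffices as $d\ge2$. We use $p$, $K_0$ and $K_1$ from Section 4.

If $\sum\alpha_i\ge(d+cd^{-6})|A|$, then $\delta\ge cd^{-7}$ by Proposition \ref{linear}(1). So assume the opposite inequality. Then Propositions \ref{smooth} and \ref{rigid} give
$$\min\big(|A|,|H\cap K_1|\big)\le O(d^6)\cdot8cd^{-6}|A|\le\tfrac1{10}|A|.$$
Hence $|H\cap K_1|\le\frac1{10}$. Since $|Q\setminus K_1|\le dp/2$, we get $h<\frac12<|A|$.

Now apply Proposition \ref{rigid} a second time, with the value of $\gamma$ given by \eqref{core}. This yields
$$|H\cap K_1|\le O(d^7)\Big(dh-\sum\beta_i\Big).$$
If $|H\cap K_1|\ge h/4$, it follows that $\sum\beta_i\le(d-\Omega(d^{-7}))h$. If instead $|H\cap K_1|<h/4$, then \eqref{shell} gives $(1-p)\sum\beta_i\le(d-\frac12)h$, so $\sum\beta_i\le(d-\frac14)h$. In both cases Proposition \ref{linear}(2) applies with $\kappa=\Omega(d^{-7})$, and gives $\delta\ge\Omega(d^{-8})h$.
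\end{proof}

For the sharp constant we must show that almost all of the holes are near the boundary. We use the Pl\"unnecke--Ruzsa inequality for different summands \cite{Ruzsa}: for compact sets $X,B_1,\ldots,B_n\subset\R^d$ with $|X|>0$,
\begin{equation}\label{PR}
|B_1+\ldots+B_n|\le|X|\prod_{i=1}^n\frac{|X+B_i|}{|X|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use Proposition \ref{coreshell} with $p=\omega$. This is allowed for large $C$, because $\epsilon\le p^2$ and $p\le\frac1{Cd^2}$. Note also that $h\le\frac14$ and $6d^3\epsilon=O(d^2p)$. By Proposition \ref{linear}(2), it suffices to prove
\begin{equation}\label{goal}
\sum\beta_i\le(d-1+O(d^2p))h.
\end{equation}
We may thus assume $dh-\sum\beta_i\le h$, in which case \eqref{core} gives
$$\sum_i\left|E_i(0)\cap(1-\tfrac p4)Q\right|\le25d^2h/p.$$

For $u\in[1-\frac p2,1-\frac{3p}8]$, let $X_u=H\cap uQ$. Then
$$X_u\subset X_u-A_i\subset(u+3d\epsilon_i)Q\subset(1-\tfrac p4)Q.$$
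No point of $H-A_i$ lies in $A^{(i)}$, so a point of $X_u-A_i$ which lies in $A$ lies in $E_i(0)$. Therefore
$$|X_u-A_i|-|X_u|\le\left|E_i(0)\cap(1-\tfrac p4)Q\right|+\big|H\cap\big((u+3d\epsilon_i)Q\setminus uQ\big)\big|.$$
The integral of the last term with respect to $u$ is at most $3d\epsilon_ih$. As $\sum\epsilon_i\le d$ and $u$ ranges over an interval of length $p/8$, there is a value of $u$ with
$$\sum_i\big(|X_u-A_i|-|X_u|\big)\le49d^2h/p.$$

Suppose $|X_u|>0$. Apply \eqref{PR} with $B_i=-A_i$ to compact subsets $X\subset X_u$ whose measures tend to $|X_u|$. We obtain
$$|A|\le h\exp\left(\frac{49d^2h}{p|X_u|}\right).$$
On the other hand, $\log\frac{|A|}h\ge\frac12\log\frac1h\ge\frac1{2p^2}$. Hence $|X_u|\le98d^2ph$, which is also true if $|X_u|=0$.

Since $H\cap(1-\frac p2)Q\subset X_u$, inequality \eqref{shell} now gives
$$(1-p)\sum\beta_i\le(d-1+12dp+98d^2p)h,$$
and \eqref{goal} follows.
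\end{proof}

\section{Sup-convolutions and Minkowski averages}

\begin{proof}[Proof of Theorem \ref{supconv}]
Let $d=k+1$, suppose $|f_i|\le M$ for all $i$, and for $N\ge3M$ consider the compact hypographs
$$A_i=\{(x,y)\in D\times\R:-N\le y\le f_i(x)\}.$$
Each $A_i$ lies in $D\times[-N,M]$ and contains $D\times[-N,-M]$, so these sets are $\frac2n$-small. The sets $\frac1nA$, $\frac1{n-1}A^{(i)}$ and $\frac1n\co(A)$ are the corresponding hypographs of $F$, $F_i$ and $\co(F)$. With everything else fixed, as $N\to\infty$ we therefore have
\begin{align*}
h&=\frac1{N|D|}\int_D\big(\co(F)-F\big)+O(N^{-2}),\\
\delta&=\frac{n-1}{dN|D|}\int_D\Big(F-\frac1n\sum_iF_i\Big)+O(N^{-2}).
\end{align*}

If $\int_D(\co(F)-F)>0$, then $h>0$ and $h\to0$. Theorem \ref{sharp} then applies for large $N$, with $\omega\to\sqrt{2/n}$. Multiplying its conclusion by $N$ and letting $N\to\infty$ gives the result.

Otherwise $|A|=|\co(A)|$. Then $\delta\ge0$ by the convex case of \eqref{bmw}, because $|A^{(i)}|\le|\co(A^{(i)})|$, and again the result follows.
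\end{proof}

\begin{proof}[Proof of Corollary \ref{chain}]
Write $A_S=\sum_{i\in S}A_i$, and let $S$ have $m+1$ elements with $m\ge Ld^C$. For $i\in S$,
$$A_i-A_i\subset L(K-K)\subset\frac L{m+1}\big(\co(A_S)-\co(A_S)\big).$$
So Theorem \ref{main} applies to the sets indexed by $S$, and gives
$$\frac{|A_S|^{1/d}}{m+1}\ge\frac1{m+1}\sum_{i\in S}\frac{|A_{S\setminus\{i\}}|^{1/d}}m.$$
Averaging over $S$ completes the proof.
\end{proof}

\end{document}
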